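\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{SoV}{Separation of variables theorem}
\newtheorem*{ResLemma}{Residue lemma}
\newtheorem*{TanLemma}{Tangent vector lemma}
\newtheorem*{PolLemma}{Polarization lemma}
\newtheorem*{CosLemma}{Double coset lemma}
\newtheorem*{CntLemma}{Counting lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hq}{\widehat{\mathfrak{q}}}
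\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}

\title{\bf Separation of Variables on Degenerate Orbits\\ of $\mathfrak{sl}(n)$ Loop Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We separate variables on coadjoint orbits of polynomial $\mathfrak{sl}(n)$ Lax matrices, degenerate orbits included, for every $n$ and every bracket of the Lie--Poisson pencil. The only assumption is that the general spectral curve of the orbit has no multiple component. If the leading coefficient is regular, this holds on every orbit of positive dimension. On an orbit of dimension $2D$ with curves of geometric genus $g$, the coordinates are $g$ points of the curve, $D-g$ commuting algebraic integrals, and $D-g$ ignorable coordinates built from algebraic functions and their logarithms. Examples show why the usual construction does not suffice: the polynomial $\mathcal B$ can have too few zeros, already for $\mathfrak{sl}(3)$, and there can be too few spectral invariants.
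\end{abstract}

\section{Introduction}
A Hamiltonian system is solved by quadratures once its variables are separated. For systems with a Lax matrix $L(\lambda)$ there is a standard way to look for such variables: normalize the eigenvector of $L(\lambda)$ by a constant row, and take its poles $(\lambda_k,w_k)$ on the spectral curve. In Sklyanin's formulation \cite{Skl92,Skl95} the $\lambda_k$ are the zeros of a polynomial $\mathcal B$, and $w_k=\mathcal A(\lambda_k)$. Scott and Gekhtman extended this to any rank \cite{Scott,Gekhtman}, and Adams, Harnad and Hurtubise developed it on coadjoint orbits of loop algebras \cite{AHH,AHH2}. See also \cite{HH} for pencils of brackets, \cite{DS} for other $r$-matrices, and \cite{Hur,GNR} for the geometric picture.

Bernatska and Holod \cite{BH} obtained $\mathcal A$ and $\mathcal B$ from the equations of a generic orbit of the $\mathfrak{sl}(3)$ loop algebra, and proved that they separate variables for two Lie--Poisson brackets. Generic $\mathfrak{sl}(4)$ orbits are treated in \cite{B4}. The paper \cite{BH} leaves degenerate orbits as an open question, and they are our subject.

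Some degenerate orbits are understood. The paper \cite{AHH} covers simple poles with diagonalizable residues of low rank, and remarks that other Jordan forms, or poles of higher order, can be handled similarly. Lee and Lee \cite{LL} describe the integrable system and its Jacobian fibres for simple poles with arbitrary residues. Szab\'o \cite{Szabo} gives the spectral description for multiple poles with semisimple polar parts. Choi and Xu \cite{CX} allow arbitrary spectral curves in their separation of variables correspondence, for Higgs fields without poles in genus at least two. We know of no result that covers an arbitrary polar part at a multiple pole. Two new difficulties appear there. Every constant normalization may give too few points (Example~\ref{E:sl3}), and the spectral invariants may be fewer than half the dimension of the orbit (Example~\ref{E:sl5}).

Our main result, Theorem~\ref{T:main}, separates variables with no condition on the polar parts. It holds for all $n$, all degrees and all brackets of the pencil, and it needs only a spectral curve without multiple components. For a regular leading coefficient, which is the setting of \cite{BH}, it applies to every orbit of positive dimension.

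The proof uses neither equations of the orbit nor a classification of orbits. We compare two subalgebras of the loop algebra, a polarization of the orbit and a polarization built from the eigenvectors of $L(\lambda)$. The invariants of their relative position are the integrals that complete the points of the curve. Several tools are borrowed. Computing the symplectic form by residues is the method of Krichever and Phong \cite{KP}. The passage to the companion matrix is familiar from apparent singularities \cite{DM}. Our Double coset lemma is a form of Rosenlicht's theorem on rational invariants \cite{Ros}.

Section~2 collects algebraic tools, and Section~3 describes the orbits. Section~4 proves a residue formula and recovers from it the known theorem for generic orbits. Section~5 compares this with earlier work and shows what fails on degenerate orbits. The main theorem is proved in Section~6 and applied in Section~7. Section~8 lists what remains open.

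\section{Preliminaries}
Fix integers $n\geqslant2$, $N\geqslant1$ and a nonzero polynomial $p(\lambda)$ of degree at most $N$. Let $\Sigma$ consist of the zeros of $p$ and the point $\infty$. At $a\in\Sigma$ we write $z$ for the local parameter $\lambda-a$ or $1/\lambda$. Put
\[
\g=\bigoplus_{a\in\Sigma}\Mat_n\C((z)),\qquad
\fo=\bigoplus_{a\in\Sigma}\Mat_n\C[[z]],\qquad
\g_-=\Mat_n\C[\lambda,1/p],
\]
where $\g_-$ is embedded in $\g$ by Laurent expansion. Let $\g_+$ consist of the elements of $\fo$ that vanish at $\infty$. We keep all matrices in order to use the associative product. Scalars act trivially, so the orbits below are those of the $\mathfrak{sl}(n)$ loop algebra.

We use the invariant form
\[
\langle X,Y\rangle=-\sum_{a\in\Sigma}\res_{a}\ \Tr(XY)\,\frac{d\lambda}{p(\lambda)}.
\]
Partial fractions and the residue theorem give
\[
\g=\g_+\oplus\g_-=\g_+^\perp\oplus\g_-,\qquad \g_+^\perp=p\,\g_+,\qquad \langle\g_-,\g_-\rangle=0 .
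\]
A subspace $V\subset\g$ is \emph{open} if it contains $z^M\fo$ for some $M$. Every functional vanishing on $z^M\fo$ is a pairing with an element of $\g$. Hence $V^{\perp\perp}=V$ for open $V$.

\begin{example}
The choice $p=1$ leads to the first Lie--Poisson bracket of \cite{BH}.
\end{example}
\begin{example}
The choice $p=-\lambda^N$ leads to the second one. Arbitrary $p$ gives the whole pencil of compatible brackets \cite{RS,HH}.
\end{example}

Let $\chi$ be a functional on an associative algebra. A \emph{polarization} of $\chi$ is an associative subalgebra that is a maximal isotropic subspace for the form $\chi([a,b])$. It contains the kernel of this form. The next fact is classical for matrix algebras \cite{OW} and is also known for nilpotent algebras. We include a proof of the version we need.

\begin{proposition}\label{P:pol}
Let $E$ be a finite-dimensional associative algebra over an algebraically closed field of characteristic zero. Every functional on $E$ has a polarization.
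\end{proposition}
\begin{proof}
We treat, more generally, any skew form $\sigma$ with
\begin{equation}\label{cocycle}
\sigma(ab,c)=\sigma(a,bc)+\sigma(b,ca).
\end{equation}
We may assume that $E$ is unital, adjoining a unit in the kernel of $\sigma$ if necessary. We use induction on $\dim E$. If $E$ has a proper coisotropic subalgebra, a polarization of that subalgebra will do.

Suppose the radical is nonzero, and let $J$ be a minimal ideal in it. Then $J^2=0$, and $J$ is a simple bimodule over the semisimple quotient of $E$. By \eqref{cocycle}, $\sigma(xa,b)=\sigma(a,bx)$ for $a,b\in J$ and $x\in E$. If different simple factors act on the two sides of $J$, choose $x$ acting as $1$ on the left and as $0$ on the right; this shows that $J$ is isotropic. Otherwise $J=Ee$, where $e$ commutes with $E$. Then $\sigma(xe,e)=\sigma(e,xe)$, so both vanish, and $\sigma(xe,ye)=\sigma(e,yxe)=0$. Thus $J$ is isotropic in both cases. Its $\sigma$-orthogonal is coisotropic, and is a subalgebra by \eqref{cocycle}. Either it is proper, or $\sigma$ descends to $E/J$, and induction applies.

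If $E$ is semisimple, \eqref{cocycle} says that $a\mapsto\sigma(a,\cdot)$ is a derivation into $E^*$. It is inner, so $\sigma(a,b)=\Tr X[a,b]$ for some $X\in E$. It suffices to treat one matrix factor with $X$ nonscalar. Let $E_1$ be the stabilizer of an eigenspace $V$ of $X$. If $\sigma(a,E_1)=0$, then $[X,a]V=0$, so $aV\subset V$. Hence $E_1$ is a proper coisotropic subalgebra.
\end{proof}

\begin{proposition}\label{P:log}
Let $k\subset F$ be algebraically closed fields of characteristic zero. Let $E$ be a finite-dimensional unital $k$-algebra, $\chi$ a functional vanishing on $[E,E]$, and $q\in E\otimes_kF$ an invertible element. There are $f_i\in F$ and $\kappa_i\in k$ such that
\[
\chi(q^{-1}\delta q)=\delta f_0+\sum_{i\geqslant1}\kappa_i\,\delta f_i/f_i
\]
for every derivation $\delta$ of $F$ vanishing on $k$.
\end{proposition}
\begin{proof}
By Wedderburn's theorem $q=q'(1+\rho)$, where $\rho$ lies in the radical and $q'=(q_i')$ lies in a product of matrix algebras defined over $k$. On the $i$-th factor $\chi=\kappa_i\Tr$. Take $f_i=\det q_i'$ and $f_0=\chi(\log(1+\rho))$; the logarithm is a finite sum.
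\end{proof}

\section{Orbits of the loop algebra as phase spaces}
Let $\mathcal M\subset\g_-$ be the affine space of traceless matrices
\[
L(\lambda)=L^{(0)}+\lambda L^{(1)}+\dots+\lambda^NL^{(N)}
\]
with fixed $L^{(N)}$. Let $G_+$ be the group of elements of $1+\g_+$ invertible in $\fo$. It acts on $\g_-=\g/\g_+^\perp$ by conjugation, preserves $\mathcal M$, and acts there through an algebraic group. Its orbits are the symplectic leaves of the bracket $\{f_1,f_2\}=\langle L,[\nabla f_1,\nabla f_2]\rangle$.

For $p(\mu)\ne0$ the function $\Tr YL(\mu)$ has gradient $p(\mu)Y/(\lambda-\mu)\in\g_+$. Its Hamiltonian vector is
\begin{equation}\label{ham}
\frac{[Y,K_\mu]}{\lambda-\mu},\qquad K_\mu=p(\mu)L(\lambda)-p(\lambda)L(\mu),
\end{equation}
and the bracket reads
\[
\{L_{ij}(u),L_{kl}(v)\}=\frac{p(v)L_{kj}(u)-p(u)L_{kj}(v)}{u-v}\,\delta_{il}
-\frac{p(v)L_{il}(u)-p(u)L_{il}(v)}{u-v}\,\delta_{kj}.
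\]

Let $\Orb$ be the orbit of a point $X$, with $\dim\Orb=2D$. A tangent vector at $L$ is an element of $\g_-$ congruent modulo $\g_+^\perp$ to $[a,L]$ for some $a\in\g_+$. The symplectic form on two such vectors is $\omega=\langle L,[a,a']\rangle$. Choose $U\in G_+$, depending on $L$, with $U^{-1}LU\in X+\g_+^\perp$. Then
\begin{equation}\label{theta}
\theta=\langle L,dU\,U^{-1}\rangle=\langle X,U^{-1}dU\rangle
\end{equation}
satisfies $\omega=-d\theta$. We call any such form a \emph{Liouville form}. With these signs, $\theta=\sum y_i\,dx_i$ corresponds to $\{x_i,y_j\}=\delta_{ij}$.

\emph{We work at the generic point of the orbit.} Let $F$ be the algebraic closure of $\C(\Orb)$; its elements are the \emph{algebraic functions} on $\Orb$. From now on $L$, $U$ and all Laurent series have coefficients in $F$. Let $\Der$ be the $2D$-dimensional $F$-space of derivations of $F$ over $\C$. They act on coefficients, so $\delta\lambda=0$, and $\delta\mapsto\delta L$ identifies $\Der$ with the tangent space. If a subfield has transcendence basis $I_1,\dots,I_e$, the derivations vanishing on it form a subspace of codimension $e$. A 1-form vanishing on that subspace is an $F$-linear combination of the $dI_j$.

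The \emph{spectral invariants} are the coefficients of
\[
P(\lambda,w)=\det\bigl(w-L(\lambda)\bigr).
\]
Let $\Rc^\circ$ be the affine curve $P=0$, $p(\lambda)\neq0$. We call $\Orb$ \emph{reduced} if $P$ has no multiple factor. Equivalently, $L(\mu)$ has simple spectrum for some $\mu$ at some point of the orbit. A matrix is \emph{regular} if all its eigenspaces are lines.

\begin{proposition}\label{P:smooth}
If $\Orb$ is reduced, then $\Rc^\circ$ is smooth.
\end{proposition}
\begin{proof}
Let $(\mu,w_0)$ be a singular point. There are a column $x$ and a row $y$, both eigenvectors of $L(\mu)$ with eigenvalue $w_0$, such that
\[
yx=yL'(\mu)x=0 .
\]
If the eigenspace is a line, these are the equations $P_w=P_\lambda=0$. Otherwise $yx$ and $yL'(\mu)x$ are two bilinear forms on spaces of equal dimension at least two. Take $x$ in the kernel of a singular member of their pencil; only one linear condition on $y$ remains.

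Apply $\delta$ to $(L(\mu)-w_0)x=0$ and multiply by $y$. The terms with $\delta\mu$, $\delta w_0$ and $\delta x$ drop out, so $y(\delta L)(\mu)x=0$ for all $\delta$. Therefore the Hamiltonian vector \eqref{ham} with $Y=xy$ vanishes. Since $[Y,L(\mu)]=0$, this gives
\begin{equation}\label{commY}
[Y,L(\lambda)]=0 .
\end{equation}
So $x$ and $y$ are eigenvectors of $L(\lambda)$ for all $\lambda$, with a common eigenvalue. As $yx=0$, this eigenvalue is multiple, and $\Orb$ is not reduced.
\end{proof}

\begin{proposition}\label{P:reduced}
If $L^{(N)}$ is regular, every orbit of positive dimension is reduced.
\end{proposition}
\begin{proof}
If $\Orb$ is not reduced, then $\Rc^\circ$ has singular points, and we obtain $Y=xy$ satisfying \eqref{commY}. Here $x$ and $y$ are eigenvectors of the regular matrix $L^{(N)}$. After rescaling, $Y$ is a complex matrix, so it commutes with every $\delta L$.

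By \eqref{ham}, $[Y,[C,K_\mu]]=0$ for all matrices $C$ and all $\mu$. Write $K_\mu Y=YK_\mu=\kappa Y$. The identity becomes
\[
(K_\mu-\kappa)CY+YC(K_\mu-\kappa)=0\quad\text{for all }C,
\]
that is, $(K_\mu-\kappa)\otimes Y+Y\otimes(K_\mu-\kappa)=0$. Hence $K_\mu$ is scalar. All vectors \eqref{ham} vanish, and $\Orb$ is a point.
\end{proof}

\section{Separation of variables on generic orbits}
Let $\Orb$ be any reduced orbit. For a row $s$ with entries in $F[\lambda,1/p]$, let $S$ be the matrix with rows $s,sL,\dots,sL^{n-1}$. We call $s$ a \emph{normalizing row} if $\det S\neq0$, and put
\begin{equation}\label{AB}
\mathcal B(\lambda)=\det S,\qquad
\mathcal A(\lambda)=\frac{\Tr\bigl(L\,\adj(S)\,S'\bigr)}{\mathcal B'(\lambda)} .
\end{equation}
The function $\mathcal A$ is used only at simple zeros of $\mathcal B$.

By Proposition~\ref{P:smooth}, $L(\mu)$ is regular for $p(\mu)\ne0$, and the column eigenvectors $\psi$ form a line bundle on $\Rc^\circ$. Let $(\lambda_k,w_k)$, $k=1,\dots,r$, be the zeros of $s\psi$ on $\Rc^\circ$, listed with multiplicity. They are the poles of the eigenvector normalized by $s\psi=1$.

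Near a point $\mu\notin\Sigma$ choose a complex row $s_0$ whose matrix $S_0$ is invertible at $\mu$. Then
\begin{equation}\label{localS}
s=s_0\,u(\lambda,L),\qquad S=S_0\,u(\lambda,L),\qquad s\psi=u(\lambda,w)\,s_0\psi,
\end{equation}
where $u$ is polynomial in $w$ and regular at $\mu$. Hence the $\lambda_k$ are exactly the zeros of $\mathcal B$ outside $\Sigma$. At a simple zero the columns of $\adj S$ are multiples of $\psi$, so $w_k=\mathcal A(\lambda_k)$.

We call an orbit \emph{generic} if $L^{(N)}$ is regular and $L(a)$ is regular at each zero $a$ of $p$. All other orbits are \emph{degenerate}. The following theorem is known \cite{AHH,AHH2,HH}. We prove it because its lemma is needed later, and because the proof shows where genericity enters.

\begin{SoV}\label{T:gen}
Let $\Orb$ be generic, and let $s$ be a complex row that is cyclic for $L^{(N)}$. Then $D=Nn(n-1)/2$, and the $D$ pairs given by $\mathcal B(\lambda_k)=0$, $w_k=\mathcal A(\lambda_k)$ have these properties:
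\begin{enumerate}
\item[\textup{(i)}] $P(\lambda_k,w_k)=0$;
\item[\textup{(ii)}] $\{\lambda_k,\lambda_l\}=\{w_k,w_l\}=0$ and $\{\lambda_k,w_l\}=p(\lambda_k)\delta_{kl}$;
\item[\textup{(iii)}] $\sum_kw_k\,d\lambda_k/p(\lambda_k)$ is a Liouville form.
\end{enumerate}
\end{SoV}
\begin{proof}
We begin with a formula that does not require genericity.

\begin{ResLemma}
For every reduced orbit and every normalizing row,
\[
-\langle L,S^{-1}\delta S\rangle=\sum_{k=1}^r\frac{w_k\,\delta\lambda_k}{p(\lambda_k)} .
\]
\end{ResLemma}
\begin{proof}
By the residue theorem, $\langle L,S^{-1}\delta S\rangle$ is the sum of the residues of $\Tr(LS^{-1}\delta S)\,d\lambda/p$ outside $\Sigma$. Extend $\delta$ to functions on the curve by $\delta\lambda=0$. Diagonalizing $L$ in \eqref{localS}, we get
\[
\Tr(LS^{-1}\delta S)=\Tr(LS_0^{-1}\delta S_0)+\sum_{\text{sheets}}w\,\frac{\delta u}{u}.
\]
The first term is regular at $\mu$.

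Let $f$ be a function regular at a point $x\in\Rc^\circ$. The differential $d\lambda/P_w$ is regular and $\delta w=-\delta P/P_w$, so $\delta f\,d\lambda$ is regular at $x$. Moreover,
\[
\delta f\,d\lambda=\delta\bigl(f(x)\bigr)\,d\lambda-\delta\bigl(\lambda(x)\bigr)\,df\qquad\text{at }x .
\]
Indeed, both sides obey the Leibniz rule, and they agree for $f\in F$ and for $f=\lambda$. For $f=w$ the identity is the derivative of $P(\lambda(x),w(x))=0$.

Taking for $f$ a local parameter at $x$, we see that $(\delta u/u)\,d\lambda$ has at most a simple pole, with residue $-\ord_x(u)\,\delta(\lambda(x))$. Summation over $x$ proves the lemma.
\end{proof}

The commutator with a regular matrix has rank $n(n-1)$. So each zero of $p$ contributes $n(n-1)$ times its multiplicity to $\dim\Orb$, and $\infty$ contributes $n(n-1)(N-\deg p)$. This gives the value of $D$, which equals $\deg\mathcal B$. The orbit is reduced by Proposition~\ref{P:reduced}.

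At a zero $a$ of $p$ the matrix $L(a)$ ranges over a regular conjugacy class, so $\mathcal B(a)\ne0$. Take $U=S^{-1}$ there. Then $U^{-1}LU$ is the companion matrix of $P$, which modulo $p$ is constant on $\Orb$. At infinity take
\[
U=S^{-1}\diag(1,\lambda^N,\dots,\lambda^{(n-1)N})\,S_\infty,
\]
where $S_\infty$ has rows $s(L^{(N)})^j$. Then $U(\infty)=1$, and $\lambda^{-N}U^{-1}LU$ is a constant conjugate of the companion matrix of $\lambda^{-N}L$. So $U^{-1}LU$ is again constant modulo $\g_+^\perp$.

Now \eqref{theta} gives $\theta=-\langle L,S^{-1}dS\rangle$, and the lemma gives (iii). Since $\omega$ has rank $2D$, the $\lambda_k$ are distinct and the $2D$ functions $\lambda_k,w_k$ are independent. This proves (i) and (ii).
\end{proof}

\section{Relation to known results}
For $n=3$ and $s=(0,0,1)$, the determinant \eqref{AB} is minus the polynomial $\mathcal B$ of \cite{BH}. The cases $p=1$ and $p=-\lambda^N$ of Theorem~\ref{T:gen} are the two theorems of that paper. The variables are the same for both brackets because \eqref{AB} does not contain $p$.

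In \cite{AHH} the normalization is also taken to be an eigenvector of a leading coefficient with simple spectrum. Then $n-1$ points go to infinity, and $g$ points remain, where $g$ is the geometric genus. They are completed by $n-1$ pairs attached to the spectrum at infinity. Theorem~\ref{T:main} has this form, but in general it needs more additional pairs. The next two examples show why.

\begin{example}\label{E:sl3}
Let $n=3$, $N\geqslant2$, $p=-\lambda^N$, and
\[
X\equiv\lambda E_{12}+E_{23}\pmod{\lambda^N},
\]
where $E_{ij}$ are matrix units. The centralizer of $X$ over $\C[\lambda]/(\lambda^N)$ is given by
\[
a_{31}=a_{32}=0,\quad a_{22}=a_{33},\quad a_{12}=\lambda a_{23},\quad \lambda a_{21}=\lambda(a_{11}-a_{22})=0 .
\]
It has dimension $3N+2$, so $D=3N-1$.

For any row $v$, the rows $v,vX,vX^2$ have determinant $\lambda^2v_1^3$ modulo $\lambda^N$. Take $v=sU$. It follows that $\lambda^2$ divides $\mathcal B$ on the whole orbit, for every constant $s$. At most $3N-2$ zeros move, which is less than $D$.

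Allowing columns in place of rows does not remove the difficulty. Take $p=\lambda^2(\lambda-1)^2$, $N\geqslant4$ and $L^{(N)}$ regular. Prescribe $zE_{12}+E_{23}$ at $0$ and its transpose at $1$. Then $D=3N-2$. For rows $\mathcal B$ is divisible by $\lambda^2(\lambda-1)$, and for columns by $\lambda(\lambda-1)^2$. In either case at most $3N-3$ zeros move.
\end{example}

\begin{example}\label{E:sl5}
Let $n=5$, $N=2$, $p=-\lambda^2$, and
\[
X\equiv X_0+\lambda X_1\pmod{\lambda^2},\qquad X_0=E_{14}+E_{25},\qquad X_1=E_{21}+E_{32}.
\]
The centralizer of $X_0$ has dimension $13$. Taking the upper left $3\times3$ corner maps it onto the $7$-dimensional algebra $a_{31}=a_{32}=0$. The form $\Tr X_1[a,b]$ factors through this algebra, where its kernel consists of the scalars. So the form has rank $6$. The centralizer of $X$ modulo $\lambda^2$ therefore has dimension $13+(13-6)=20$, and $D=15$.

Conjugation by $\diag(\lambda,\lambda,\lambda,1,1)$ makes any matrix $X+O(\lambda^2)$ divisible by $\lambda$. Hence the coefficient of $w^{5-k}$ in $P$ is divisible by $\lambda^k$. It has degree at most $2k$, and its term in $\lambda^{2k}$ is fixed. There are at most $2+3+4+5=14$ nonconstant spectral invariants, which is less than $D$.
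\end{example}

\section{Separation of variables on an arbitrary reduced orbit}
Let $\Orb$ be reduced, and let $\Rc$ be the smooth completion of $\Rc^\circ$. It may be disconnected. We write $g$ for the sum of the genera of its components.

\paragraph{The normalizing row.}
Let $w$ act as $L$ on rows with entries in $F[\lambda,1/p]$. By \eqref{localS}, these rows are the sections over $\Rc^\circ$ of the dual of the eigenvector bundle. That bundle extends to $\Rc$. Twist it by a divisor over $\lambda=\infty$ so that its degree on each component equals the genus of the component. By the Riemann--Roch theorem it then has a section $s$ that vanishes identically on no component. This is a normalizing row with
\begin{equation}\label{rg}
r\leqslant g .
\end{equation}
If $L^{(N)}$ has simple spectrum, the points over $\infty$, and hence the components, are defined over $\C(\Orb)$. In that case $s$, $\mathcal A$ and $\mathcal B$ can be taken rational in the dynamic variables.

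\paragraph{The normal form of $L$ near $\Sigma$.}
At a point $x\in\Rc$ over $\Sigma$ with ramification index $m$, choose a parameter $t$ with $t^m=z$. Multiplication by $t$ in the basis $1,t,\dots,t^{m-1}$ has the matrix
\[
\Lambda=E_{12}+\dots+E_{m-1,m}+zE_{m1}.
\]
Over each $a\in\Sigma$, the algebra $F((z))[w]/(P)$ is the direct sum of the fields $F((t))$ at the points $x$. Their bases together give a basis $\epsilon_1,\dots,\epsilon_n$. Let $\Phi\in\g$ be the invertible matrix with rows $s\,\epsilon_i(L)$. Then
\[
\Phi L\Phi^{-1}=W=\diag\bigl(w_x(\Lambda)\bigr),\qquad S=R\,\Phi .
\]
Here $w_x(t)$ is the expansion of $w$ at $x$, and the rows of $R$ are the coordinates of $1,w,\dots,w^{n-1}$.

The centralizer $\ft$ of $W$ consists of the matrices $\diag(f_x(\Lambda))$, so we may regard functions on $\Rc$ as elements of $\ft$. The decomposition $\g=\ft\oplus[W,\g]$ is orthogonal.

Let $\zeta=e^{2\pi i/m}$ and $Z=\diag(1,\zeta^{-1},\dots,\zeta^{1-m})$, so that $Z\Lambda=\zeta\Lambda Z$. Every diagonal block is uniquely a sum $\sum_{j=0}^{m-1}f_j(\Lambda)Z^j$ with Laurent series $f_j$. We have
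\begin{equation}\label{block}
\begin{aligned}
[W,f(\Lambda)Z^j]&=\bigl(w_x(\Lambda)-w_x(\zeta^j\Lambda)\bigr)f(\Lambda)Z^j,\\
\langle f(\Lambda)Z^j,\tilde f(\Lambda)Z^{-l}\rangle&=-\delta_{jl}\,\res_x\ f(t)\tilde f(\zeta^jt)\,d\lambda/p,
\qquad 0\leqslant j,l<m .
\end{aligned}
\end{equation}
The blocks in which all $f_j$ are power series form the Iwahori algebra $\mathfrak i_x$: the matrices over $F[[z]]$ that are upper triangular modulo $z$. Let $\fb\subset\g$ be the algebra of block upper triangular matrices with diagonal blocks in the $\mathfrak i_x$. The blocks above the diagonal are unrestricted.

Let $F_0\subset F$ be the algebraic closure of the field generated over $\C$ by the coefficients of the principal parts of $w\,d\lambda/p$ at the points $x$. By \eqref{block}, an element $f\in\ft$ is orthogonal to $\fb$ exactly when $f\,d\lambda/p$ has no poles over $\Sigma$. In particular,
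\begin{equation}\label{F0}
\delta F_0=0\quad\Longleftrightarrow\quad\delta W\perp\fb .
\end{equation}

\paragraph{Two polarizations.}
The functional $\langle X,\cdot\rangle$ on $\g_+$ vanishes on $z^M\fo$ for large $M$. Apply Proposition~\ref{P:pol} to the quotient and take the preimage. This gives a polarization $\fq_1\subset\g_+$ defined over $\C$.

Likewise, $\langle W,\cdot\rangle$ on $\fb$ vanishes on the ideal of matrices with diagonal blocks in $\Lambda^M\mathfrak i_x$. On the finite-dimensional quotient it is defined over $F_0$. This gives a polarization $\fq_2\subset\fb$ defined over $F_0$. It contains $\ft\cap\fb$ and all blocks above the diagonal.

Let $Q_1=G_+\cap(1+\fq_1)$, and let $Q_2$ be the group of units of $\fq_2$. The additional integrals will be the elements of $F_0$ together with the invariants of the double coset
\[
Q_2\,\Gamma\,Q_1,\qquad \Gamma=\Phi U .
\]

\begin{SoV}\label{T:main}
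Let $\Orb$ be a reduced orbit of dimension $2D$. In particular, if $L^{(N)}$ is regular, $\Orb$ may be any orbit of positive dimension. Let $s$ be any normalizing row satisfying \eqref{rg}.

Then $\mathcal B$ has exactly $g$ zeros $\lambda_k$ outside $\Sigma$, and they are simple. Put $w_k=\mathcal A(\lambda_k)$. There are algebraic functions $I_1,\dots,I_{D-g}$ on $\Orb$, and functions
\begin{equation}\label{phi}
\phi_j=y_j+\sum_i\kappa_{ij}(I)\log f_i,\qquad j=1,\dots,D-g,
\end{equation}
with $y_j$, $f_i$ and $\kappa_{ij}$ algebraic, such that:
\begin{enumerate}
\item[\textup{(i)}] $P(\lambda_k,w_k)=0$;
\item[\textup{(ii)}] $\lambda_k,w_k,\phi_j,I_j$ are coordinates near a general point of $\Orb$, and their only nonzero brackets are
\[
\{\lambda_k,w_k\}=p(\lambda_k),\qquad\{\phi_j,I_j\}=1;
\]
\item[\textup{(iii)}] a Liouville form is
\[
\sum_{k=1}^g\frac{w_k\,d\lambda_k}{p(\lambda_k)}+\sum_{j=1}^{D-g}I_j\,d\phi_j;
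\]
\item[\textup{(iv)}] no spectral invariant depends on the $\phi_j$. There are $g$ spectral invariants $H_i$ which, with the $I_j$, form $D$ independent commuting functions. All coefficients of $P$ are algebraic in $H$ and $I$, and the separated relations
\begin{equation}\label{sep}
P(\lambda_k,w_k;H,I)=0,\qquad k=1,\dots,g,
\end{equation}
satisfy $\det(\partial w_k/\partial H_i)\neq0$.
\end{enumerate}
\end{SoV}

\begin{proof}
(i) The points $(\lambda_k,w_k)$ of Section~4 lie on the curve. We show below that the $\lambda_k$ are $g$ distinct numbers, and then $w_k=\mathcal A(\lambda_k)$.

(ii), (iii) We shall write a Liouville form in terms of these points and $e$ further pairs, and prove independently that $e\leqslant D-g$. Nondegeneracy of $\omega$ then forces equality. This takes four lemmas.

We first move everything to the frame of $W$. Put
\[
\hg_\pm=\Phi\g_\pm\Phi^{-1},\qquad\hq_1=\Gamma\fq_1\Gamma^{-1},\qquad\fu=[W,\hq_1+\fq_2].
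\]
Since $\Gamma^{-1}W\Gamma=U^{-1}LU\in X+\g_+^\perp$, the algebra $\hq_1$ is a polarization of $\langle W,\cdot\rangle$ on $\hg_+$. Equivalently, $\hq_1$ is the annihilator of the open subspace $\hg_+^\perp+[W,\hq_1]$, so
\begin{equation}\label{q1perp}
\hq_1^\perp=\hg_+^\perp+[W,\hq_1].
\end{equation}
For $\delta\in\Der$ put
\[
v_\delta=\Phi\,\delta L\,\Phi^{-1}\in\hg_-,\quad
a_\delta=\Phi\,\delta U\,U^{-1}\Phi^{-1}\in\hg_+,\quad
\eta_\delta=\Gamma\,\delta(\Gamma^{-1}W\Gamma)\,\Gamma^{-1}\in\hg_+^\perp .
\]
Differentiating $U^{-1}LU=\Gamma^{-1}W\Gamma$ gives
\begin{equation}\label{eta}
\eta_\delta=v_\delta+[W,a_\delta]=\delta W+[W,\delta\Gamma\,\Gamma^{-1}].
\end{equation}
Thus $\delta W$ is the $\ft$-component of $\eta_\delta$. Define
\begin{align*}
\Der'&=\{\delta:\ \delta W\perp\fb,\ \ \eta_\delta-\delta W\in\fu\},\\
\Der''&=\{\delta\in\Der':\ \delta W=0\}=\{\delta:\ \eta_\delta\in\fu\}.
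\end{align*}

\begin{TanLemma}
Let $f$ be a rational function on $\Rc$ such that $f\,d\lambda$ is regular on $\Rc^\circ$.
\begin{enumerate}
\item[\textup{(a)}] Suppose $\eta=f+[W,\gamma]\in\hg_+^\perp$ for some $\gamma\in\g$. Then there is $\delta\in\Der$ with $\delta W=f$ and $\eta_\delta-\eta\in[W,\hq_1]$. If $f=0$, it can be chosen so that $\omega(\delta,\delta')=\langle\gamma,\eta_{\delta'}\rangle$ for all $\delta'$.
\item[\textup{(b)}] If $f\perp\ft\cap\hg_+$, then $f=\delta W$ for some $\delta\in\Der$.
\end{enumerate}
\end{TanLemma}
\begin{proof}
(a) For $Y\in\g_-$, the $\ft$-component of $\widehat Y=\Phi Y\Phi^{-1}$ is the function $\Tr\bigl(Y\adj(w-L)\bigr)/P_w$. The numerators form an ideal of $F[\Rc^\circ]$, since replacing $Y$ by $LY$ multiplies them by $w$. This ideal has no zeros, because $\Rc^\circ$ is smooth. So it contains the regular function $fP_w$. Hence $\eta=\widehat Y+[W,\gamma']$ for some $Y$ and $\gamma'$. If $f=0$, we take $Y=0$ and $\gamma'=\gamma$.

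Write $\gamma'=a+\gamma_-$ with $a\in\hg_+$ and $\gamma_-\in\hg_-$. The element
\[
\widehat Y+[W,\gamma_-]=\eta+[a,W]
\]
lies in $\hg_-$, so it is a tangent vector $v_\delta$. By \eqref{eta}, $\eta_\delta-\eta=[W,a_\delta-a]$, and this lies in $\hg_+^\perp$. Thus $a_\delta-a$ is in the kernel of the skew form on $\hg_+$, hence in $\hq_1$. Taking $\ft$-components gives $\delta W=f$.

If $f=0$, then
\[
\omega(\delta,\delta')=-\langle a,[W,a_{\delta'}]\rangle=\langle a,v_{\delta'}\rangle=\langle\gamma,v_{\delta'}\rangle
=\langle\gamma,\eta_{\delta'}\rangle+\langle\eta,a_{\delta'}\rangle,
\]
and the last term vanishes.

(b) The open subspace $\hg_+^\perp+[W,\g]$ has annihilator $\ft\cap\hg_+$. So it contains $f$, and (a) applies.
\end{proof}

\begin{PolLemma}
Let $\beta\in\g$.
\begin{enumerate}
\item[\textup{(a)}] If $[W,\beta]\perp\fq_2$, then $\beta\in\fq_2+\ft$.
\item[\textup{(b)}] If $\beta\in\fb+\ft$ is conjugate to an element of $\fo$, then $\beta\in\fb$.
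\end{enumerate}
\end{PolLemma}
\begin{proof}
(a) Let $x$ be a point over $\Sigma$ with $m\geqslant2$. Put $\nu=-\ord_x(d\lambda/p)$, so that $\nu\equiv1\pmod m$. We first show that
\begin{equation}\label{contact}
\ord\bigl(w_x(t)-w_x(\zeta^jt)\bigr)\leqslant\nu,\qquad0<j<m .
\end{equation}
On the component containing $x$, the pole divisor $(\lambda)_\infty$ has degree at least $2$. The canonical system twisted by it therefore has no base points. So there is a differential $f\,d\lambda/p$ on $\Rc$, with poles bounded by $(\lambda)_\infty$, whose order at $x$ is $0$ if $x$ is finite and $-m$ otherwise.

An element of $\ft\cap\hg_+$ has eigenvalues that are regular at the finite points and $O(z)$ at infinity. It is therefore orthogonal to $f$. By the Tangent vector lemma, $f=\delta W$ for some $\delta$. The order of $f$ at $x$ is $\nu$ or $\nu-m$. The coefficient of $w_x$ at that power of $t$ has a nonzero derivative, so it is nonzero. The exponent is $1$ modulo $m$, which proves \eqref{contact}.

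Now let $[W,\beta]\perp\fq_2$. Since $\fq_2$ contains all blocks above the diagonal, $[W,\beta]$ is block upper triangular. So is $\beta$, because different blocks of $W$ have no common eigenvalue.

Let $0<j<m$ and $\ord u\geqslant\nu$. By \eqref{block} and \eqref{contact}, $u(\Lambda)Z^j=[W,\gamma]$ with $\gamma\in\mathfrak i_x$. This element is orthogonal to $\fb$, so $\gamma$ is in the kernel of the skew form on $\fb$, and $\gamma\in\fq_2$. Hence $\beta\perp u(\Lambda)Z^j$ for all such $u$. By \eqref{block}, the coefficient of $Z^{m-j}$ in the diagonal block of $\beta$ is a power series. Thus $\beta\in\fb+\ft$. As $\fq_2$ is maximal isotropic in $\fb$, we get $\beta\in\fq_2+\ft$.

(b) The eigenvalues of $\beta$ are integral over $F[[z]]$. So each diagonal block $f(\Lambda)+\beta_x$, with $\beta_x\in\mathfrak i_x$, has determinant in $F[[z]]$. If $\ord f<0$, the block is $f(\Lambda)$ times a unit of $\mathfrak i_x$, and its determinant has order $\ord f<0$. This is impossible.
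\end{proof}

\begin{CosLemma}
There is an algebraically closed field $F_1$, with $F_0\subset F_1\subset F$, such that:
\begin{enumerate}
\item[\textup{(a)}] $\Gamma=q_2\Gamma_0q_1$, where $q_i\in Q_i$ and $\Gamma_0$ has coefficients in $F_1$;
\item[\textup{(b)}] every $\delta\in\Der'$ vanishes on $F_1$.
\end{enumerate}
\end{CosLemma}
\begin{proof}
Let $\delta\in\Der'$. By \eqref{F0} it vanishes on $F_0$. By \eqref{eta},
\[
\delta\Gamma\,\Gamma^{-1}=\tau+\beta_2+\Gamma\beta_1\Gamma^{-1},\qquad\tau\in\ft,\quad\beta_i\in\fq_i .
\]
We first remove $\tau$. Column operations over $F[[z]]$ make $\Gamma$ upper triangular. The Iwahori--Bruhat decomposition of its diagonal blocks then gives $\Gamma=b\,z^\mu c$. Here $b$ is a unit of $\fb$, $c$ is a unit of $\fo$, and $z^\mu$ is a diagonal matrix of powers of $z$. Therefore
\[
\delta\Gamma\,\Gamma^{-1}=\delta b\,b^{-1}+\Gamma c^{-1}\delta c\,\Gamma^{-1}.
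\]
So $\tau+\beta_2-\delta b\,b^{-1}$ is conjugate to an element of $\fo$. By the Polarization lemma, $\tau\in\ft\cap\fb\subset\fq_2$. Absorbing $\tau$ in $\beta_2$, we have
\begin{equation}\label{dGamma}
\delta\Gamma=\beta_2\Gamma+\Gamma\beta_1,\qquad\beta_i\in\fq_i .
\end{equation}
Fix such an expression for each element of a basis of $\Der'$.

Next we pass to finite dimensions. Let $\mathcal L=\Delta\fo$, where $\Delta$ is the scalar $z^{-M(n+1-i)}$ on the $i$-th diagonal block at each point of $\Sigma$. For large $M$ we have $\Gamma\in\mathcal L$, and the finitely many chosen $\beta_2$ lie in
\[
\fq_2'=\{\beta\in\fq_2:\ \beta\mathcal L\subset\mathcal L\}.
\]
This algebra is defined over $F_0$. Let $Q_2'$ be its group of units. Since $\fq_1$ is open, $\Gamma+z^{M'}\mathcal L\subset\Gamma Q_1$ for large $M'$. The group $Q_2'\times Q_1$ acts through an algebraic group on the finite-dimensional space $\mathcal L/z^{M'}\mathcal L$, whose coordinates are Laurent coefficients. Let $\mathcal Y$ be the orbit of $\Gamma$ there. By the choice of $M'$, its full preimage in $\mathcal L$ is $Q_2'\Gamma Q_1$.

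Take the reduced Gr\"obner basis of the ideal of $\mathcal Y$, for any monomial order. Let $F_1$ be the algebraic closure of the field generated over $F_0$ by its coefficients. The closure of $\mathcal Y$ is defined over $F_1$, so its $F_1$-points are dense, and one of them lies in the open subset $\mathcal Y$. Lifting it to a Laurent polynomial $\Gamma_0$ proves (a).

Let $\delta$ belong to the chosen basis of $\Der'$. It preserves $\fq_1$ and $\fq_2'$. So \eqref{dGamma} gives $\delta y\in\fq_2'y+y\fq_1$ for every $y\in Q_2'\Gamma Q_1$. In other words, $\delta y$ is tangent to $\mathcal Y$ at $y$. Let $G$ belong to the Gr\"obner basis, and let $G^\delta$ be obtained by differentiating its coefficients. For $y\in\mathcal Y$,
\[
0=\delta\bigl(G(y)\bigr)=G^\delta(y)+dG_y(\delta y)=G^\delta(y).
\]
Hence $G^\delta$ lies in the ideal. Since $G$ is monic and the basis is reduced, no monomial of $G^\delta$ is a leading monomial of the ideal. Therefore $G^\delta=0$, which proves (b).
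\end{proof}

\begin{CntLemma}
The subspace $\Der''$ is coisotropic, and $\dim\Der'\geqslant\dim\Der''+g$.
\end{CntLemma}
\begin{proof}
Since $\hq_1$ is open, so is $\fu+\ft$. As $\fu\subset\ft^\perp$, it follows that
\[
\fu^{\perp\perp}\subset(\fu+\ft)\cap\ft^\perp=\fu .
\]
By the Polarization lemma, $\fu^\perp\subset\fq_2+\ft$.

Let $\beta\in\fu^\perp$. Then $[W,\beta]\perp\hq_1$. By \eqref{q1perp} there is $q\in\hq_1$ with $\eta=[W,\beta-q]\in\hg_+^\perp$. Also $\eta\in\fu$, because $\beta\in\fq_2+\ft$. The Tangent vector lemma with $f=0$ gives $\delta\in\Der''$ such that
\[
\omega(\delta,\delta')=\langle\beta-q,\eta_{\delta'}\rangle=\langle\beta,\eta_{\delta'}\rangle\qquad\text{for all }\delta' .
\]
If $\delta'$ is $\omega$-orthogonal to $\Der''$, this shows that $\eta_{\delta'}\in\fu^{\perp\perp}=\fu$, that is, $\delta'\in\Der''$. So $\Der''$ is coisotropic.

Now let $f\,d\lambda/p$ be a holomorphic differential on $\Rc$, so that $f\perp\fb$. The open subspace $\hg_+^\perp+\fu$ has annihilator $\hg_+\cap\fu^\perp$, which lies in $\fb$ by the Polarization lemma. Hence $f\in\hg_+^\perp+\fu$, and there is $\eta\in\hg_+^\perp$ with $\eta-f\in\fu$. The Tangent vector lemma gives $\delta\in\Der'$ with $\delta W=f$. Thus the map $\delta\mapsto\delta W$ has rank at least $g$ on $\Der'$, and its kernel is $\Der''$.
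\end{proof}

Let $I_1,\dots,I_e$ be a transcendence basis of $F_1$ over $\C$. The last two lemmas give
\begin{equation}\label{count}
2D-e\ \geqslant\ \dim\Der'\ \geqslant\ \dim\Der''+g\ \geqslant\ D+g .
\end{equation}

We now compute the Liouville form. From $\Gamma=\Phi U$, $S=R\Phi$ and the Residue lemma,
\begin{equation}\label{split}
\theta(\delta)=\sum_{k=1}^r\frac{w_k\,\delta\lambda_k}{p(\lambda_k)}
+\langle W,\delta\Gamma\,\Gamma^{-1}\rangle+\langle W,R^{-1}\delta R\rangle .
\end{equation}

Consider the last term. Let $\xi_1,\dots,\xi_n$ be the eigenvalues of $L$ as Puiseux series in $z$. Let $\Xi$ be the matrix of values of the $\epsilon_i$ on the $n$ sheets. Then $\delta\Xi=0$, $\Xi^{-1}W\Xi=\diag(\xi_i)$, and $R\,\Xi$ is the Vandermonde matrix of the $\xi_i$. Using $\sum\xi_i=0$, we find
\[
\Tr(WR^{-1}\delta R)=\sum_{i\ne j}\frac{\xi_i\,\delta\xi_i}{\xi_i-\xi_j}
=\frac12\sum_{i<j}(\xi_i+\xi_j)\frac{\delta(\xi_i-\xi_j)}{\xi_i-\xi_j}
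=\frac12\sum_i\xi_i\,\delta\log P_w(\lambda,\xi_i).
\]
At each point $x$ the function $P_w$ is a power of $t$ times an invertible power series. These series form a unit $q_0\in\ft\cap\fb\subset\fq_2$. So the last term of \eqref{split} equals $\frac12\langle W,q_0^{-1}\delta q_0\rangle$.

Suppose $\delta F_1=0$. Then $\delta\Gamma_0=0$, and the last two terms of \eqref{split} add up to
\[
\langle W,\delta q_2\,q_2^{-1}\rangle+\langle X,q_1^{-1}\delta q_1\rangle+\tfrac12\langle W,q_0^{-1}\delta q_0\rangle .
\]
The functionals $\langle W,\cdot\rangle$ on $\fq_2$ and $\langle X,\cdot\rangle$ on $\fq_1$ vanish on commutators. They factor through finite-dimensional algebras defined over $F_1$. Apply Proposition~\ref{P:log}, with a unit adjoined to $\fq_1$. The sum becomes $\delta f_0+\sum_i\kappa_i\,\delta f_i/f_i$, where $f_i\in F$ and $\kappa_i\in F_1$ do not depend on $\delta$.

This holds for every $\delta$ vanishing on $F_1$. Hence there are $y_j\in F$ with
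\[
\theta=\sum_{k=1}^r\frac{w_k\,d\lambda_k}{p(\lambda_k)}+df_0+\sum_i\kappa_i\,d\log f_i-\sum_{j=1}^ey_j\,dI_j .
\]
Define $\phi_j$ by \eqref{phi} with $\kappa_{ij}=\partial\kappa_i/\partial I_j$. Then
\[
\theta=\sum_{k=1}^r\frac{w_k\,d\lambda_k}{p(\lambda_k)}+\sum_{j=1}^eI_j\,d\phi_j
+d\Bigl(f_0+\sum_i\kappa_i\log f_i-\sum_jI_j\phi_j\Bigr).
\]

Let $r'$ be the number of distinct $\lambda_k$. The rank of $\omega=-d\theta$ is at most $2(r'+e)$. By \eqref{rg} and \eqref{count},
\[
D\leqslant r'+e\leqslant r+e\leqslant g+(D-g)=D .
\]
So $r'=r=g$ and $e=D-g$, and the $2D$ functions $\lambda_k,w_k,\phi_j,I_j$ are independent. This proves the claim about $\mathcal B$, and also (ii) and (iii).

(iv) All inequalities in \eqref{count} are now equalities. Thus $\Der'$ consists of all derivations vanishing on $F_1$, and $\Der''$ is Lagrangian. The conditions $\delta W=0$ and $\delta P=0$ are equivalent. So $\Der''$ consists of the derivations vanishing on the field generated by $F_1$ and the spectral invariants. This field therefore has transcendence degree $D$ and is Poisson commutative. Choose spectral invariants $H_1,\dots,H_g$ completing the $I_j$ to a transcendence basis.

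For any spectral invariant $H$ we have $\partial H/\partial\phi_j=\{H,I_j\}=0$. Finally, \eqref{sep} expresses $w_k$ as an algebraic function of $\lambda_k$, $H$ and $I$. Since the functions $\lambda_k,w_k,I_j$ are independent, the matrix $(\partial w_k/\partial H_i)$ is invertible. Theorem~\ref{T:main} is proved.
\end{proof}

\section{Integrable systems on degenerate orbits}

\subsection{Integration of the flows}
Take any function of the spectral invariants as the Hamiltonian. By Theorem~\ref{T:main}, its Hamilton--Jacobi equation has the separated complete integral
\[
\mathcal S=\sum_{k=1}^g\int^{\lambda_k}\frac{w(\lambda;H,I)}{p(\lambda)}\,d\lambda+\sum_{j=1}^{D-g}I_j\phi_j .
\]
Hence the quantities
\[
\sum_k\int^{\lambda_k}\frac{\partial w}{\partial H_i}\,\frac{d\lambda}{p},\qquad
\phi_j+\sum_k\int^{\lambda_k}\frac{\partial w}{\partial I_j}\,\frac{d\lambda}{p}
\]
are linear in time. The principal parts of $w\,d\lambda/p$ depend only on $I$, since $F_0\subset F_1$. So the differentials in the first group are holomorphic on $\Rc$, and by (iv) they form a basis. The points $(\lambda_k,w_k)$ are found by Jacobi inversion, and each $\phi_j$ is then a linear function of time minus a sum of abelian integrals.

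On the orbit of Example~\ref{E:sl5} at least one of the $I_j$ is not a function of the spectral invariants. So the double coset cannot be omitted from the construction.

\subsection{A degenerate $\mathfrak{sl}(3)$ orbit}
Consider the first orbit of Example~\ref{E:sl3} with $N=3$, and let $L^{(3)}$ have simple spectrum. Here $D=8$, and a constant complex row gives at most seven points. Write
\[
L_*=U^{-1}LU=\lambda E_{12}+E_{23}+\lambda^3Y(\lambda).
\]
The spectral curve is
\begin{equation}\label{excurve}
w^3=(h_3\lambda^3+\dots+h_6\lambda^6)\,w+f_4\lambda^4+\dots+f_9\lambda^9,
\end{equation}
where $h_6$ and $f_9$ are constant and $f_4=Y_{31}(0)$. For constant $U$ we have $Y=U^{-1}L^{(3)}U$, so $f_4\not\equiv0$. There is one point over $\lambda=0$, with $\lambda=t^3$ and $w=c_4t^4+c_5t^5+\cdots$, so the curve is irreducible. Its discriminant has degree $18$ and vanishes to order $8$ at $0$. The Riemann--Hurwitz formula gives $2g-2=-6+10+2$, so $g=4$.

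The matrix $L^{(0)}$ has rank one. \emph{Take for $s$ a nonzero row of $L^{(0)}$.} It is normalizing, because the curve is irreducible. With $\Delta=\diag(\lambda,\lambda,1)$, the row $sU\Delta^{-1}$ is regular at $0$, and $\Delta L_*\Delta^{-1}$ is divisible by $\lambda$. So $\det S$ is divisible by $\lambda^3\det\Delta=\lambda^5$. As its degree is at most $9$, condition \eqref{rg} holds. The variables $\lambda_1,\dots,\lambda_4$ are the roots of the quartic
\[
\lambda^{-5}\det\begin{pmatrix}s\\ sL(\lambda)\\ sL(\lambda)^2\end{pmatrix}.
\]

The field $F_0$ contains $f_4=c_4^3$ and $h_3=3c_4c_5$. It also contains $h_5$ and $f_8$, which are equivalent to the residues of $w\,d\lambda/p$ over $\infty$. These four functions are independent. Indeed, $1$, $L_*$ and $L_*^2/\lambda$ are independent modulo $\lambda$, so the part of $\ft\cap\hg_+$ at $0$ is
\[
F[[\lambda]]\cdot\{1,\,w,\,w^2/\lambda\}=F+t^3F[[t]] .
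\]
By the Tangent vector lemma, every differential with a residue-free pole of order at most $3$ at $t=0$ and at most simple poles over $\infty$ is a variation of $w\,d\lambda/p$. The principal parts of these differentials span four dimensions.

Since $D-g=4$, we have $F_1=F_0$, and we may take
\[
I=(h_3,f_4,h_5,f_8),\qquad H=(h_4,f_5,f_6,f_7).
\]
The separated relations are \eqref{excurve} at the four points $(\lambda_k,w_k)$. They are linear in $H$, and $\{\lambda_k,w_l\}=-\lambda_k^3\delta_{kl}$.

\section{Conclusion and discussion}
On any reduced orbit the variables are separated in three steps. The Riemann--Roch theorem gives a normalization of the eigenvector with $g$ moving poles. The principal parts of $w\,d\lambda/p$, together with the relative position of two polarizations, give $D-g$ integrals. The traces on these polarizations give the conjugate coordinates. For a regular leading coefficient this settles the question of degenerate orbits raised in \cite{BH}, for all $n$ and all brackets of the pencil.

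Three questions remain. If $L^{(N)}$ is not regular, there can be orbits on which every spectral curve has a multiple component, and we do not treat them. The integrals $I_j$ are algebraic and are obtained by elimination; we do not know whether they can always be chosen rational, or given by a closed formula. Finally, our coordinates are complex, and real forms need a separate study.

\end{document}
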